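\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[parfill]{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\chr}{char}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Plaquette percolation without a sharp transition]{Plaquette percolation without a sharp transition: cellular automata and intermediate phases}
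\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $i$-dimensional plaquette percolation on periodic lattices in $\R^d$. For $i=1$ the phase transition is sharp on every such lattice. We show that sharpness can fail whenever $2\le i\le d-2$.

In particular, we construct a periodic, self-dual model in $\R^4$ in which the probability that an $L\times L$ loop bounds an open surface mod $2$ lies between $\exp(-CL^{5/3})$ and $\exp(-cL^{6/5})$ for every $p\in[\epsilon,1-\epsilon]$. This is an intermediate phase with neither an area law nor a perimeter law. It also occurs in Ising lattice gauge theory with periodic couplings.

We further show that the threshold for crossing a box can depend on its aspect ratio, and that the threshold for giant cycles on the torus need not converge. The corresponding questions for the homogeneous cubical lattice remain open.
\end{abstract}

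\maketitle

\section{Introduction}

The first thing one wants to know about a percolation model is whether it has one phase transition or several. For bonds, the theorem of Menshikov~\cite{Men} and of Aizenman and Barsky~\cite{AB} gives the answer: connection probabilities decay exponentially right up to the point where an infinite cluster appears. This holds on every periodic graph, with no further symmetry~\cite{AV}. On the square lattice, self-duality places the transition at $p=1/2$, which is the Harris--Kesten theorem~\cite{Har,Kes}.

Aizenman, Chayes, Chayes, Fr\"ohlich, and Russo~\cite{ACCFR} posed the same question for random surfaces. Let $P$ be the complex consisting of the $(i-1)$-skeleton of $\Z^d$ and a random set of \emph{open} $i$-cells, or plaquettes. For the boundary $\gamma$ of an $i$-dimensional cube of side $L$, let $V_\gamma$ be the event that $\gamma$ bounds a finite chain in $P$. When few plaquettes are open, $-\log\PP(V_\gamma)$ has order $L^i$ (an \emph{area law}). When few are closed, it has order $L^{i-1}$ (a \emph{perimeter law}). For $i=2$ and $d=3$ a single critical point separates the two laws~\cite{ACCFR,GM}. The authors of~\cite{ACCFR} singled out the self-dual case $d=2i$, and $d=4$ in particular. They observed that the critical point there must be $1/2$ unless the model has an intermediate phase.

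A single transition is expected in all dimensions, for plaquettes and for the related Potts lattice gauge theories~\cite{DSa,DSb}. It has been proved for plaquettes with $i=d-1$~\cite{DSb} and for Ising gauge theory on $\Z^3$ (see~\cite{Aiz}), in both cases by duality with a model on a graph. It is also known for Potts gauge theory on $\Z^4$ with many states~\cite{LMR}. A different event, the escape of a sphere to infinity along a tube, has a sharp transition in every dimension~\cite{KBS}.

Bobrowski and Skraba~\cite{BS} proposed studying \emph{giant cycles}, the cycles of a random subset of a torus that are nonzero in the homology of the torus. Duncan, Kahle, and Schweinhart~\cite{DKS} proved that, in characteristic other than two, giant cycles of plaquettes appear abruptly, and that they do so at $p=1/2$ when $d=2i$. They asked whether the threshold converges for all $i$ and $d$, and whether there is a Harris--Kesten theorem in infinite volume. They identified a higher-dimensional Russo--Seymour--Welsh theory as a missing ingredient.

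We show that all three can fail on periodic lattices, the setting in which sharpness always holds for bonds. The failure occurs for every $2\le i\le d-2$, that is, whenever neither the model nor its dual is bond percolation.

\subsection{Main results}

Throughout, $2\le i\le d-2$ and $0<\epsilon<1/2$, and chains have coefficients in a field $\F$. A \emph{weighting} consists of an integer $m\ge1$ and a periodic labelling of the plaquettes of $\Z^d$ as strong, ordinary, or weak. Under $\PP_p$ the plaquettes are open independently, with respective probabilities
\[1-(1-p)^m,\qquad p,\qquad p^m.\]
This is Bernoulli percolation with the single parameter $p$ on a periodic regular cell decomposition of $\R^d$. Indeed, replace each strong plaquette by $m$ discs with the same boundary, pushed slightly into an adjacent $(i+1)$-cell, and cut each weak plaquette into $m$ cells. A surface can use a strong plaquette if one of its copies is open, and a weak plaquette if all of its pieces are.

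A weighting is \emph{self-dual} if some isometry of $\R^d$ carries the law of $P$ at $p$ to the law of the dual complex at $1-p$, for every $p$. Let $\gamma(\ell,T)$ be the boundary of $[0,\ell]\times[0,T]^{i-1}\times\{0\}^{d-i}$. Our main result is that an intermediate phase exists.

\begin{Theorem}\label{thm:main}
Suppose $\chr\F=q>0$. There are constants $\alpha,c,C>0$ and a weighting, which is self-dual if $d=2i$, with the following properties for every $p\in[\epsilon,1-\epsilon]$. If $C\le \ell\le T$ then
\[\exp\big(-C\ell^{1/2}T^{i-1}-C\ell^2T^{i-2}\big)\le\PP_p\big(V_{\gamma(\ell,T)}\big)\le\exp\big(-c\,\ell^{\alpha}T^{i-1}\big).\]
If $L\ge C$ and $\gamma=\gamma(L,L)$ then
\begin{equation}\label{eq:cube}
\exp\big(-CL^{i-1/3}\big)\le\PP_p(V_\gamma)\le\exp\big(-cL^{i-1+\alpha}\big).
\end{equation}
When $q=2$ one can take $\alpha=1/5$.
\end{Theorem}

Thus the area law fails well below the self-dual point, and the perimeter law fails well above it. Both laws still hold near the ends of $[0,1]$, by comparison with the homogeneous model.

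Anisotropic gauge theories are known to have layered phases, with an area law in some directions and a perimeter law in others~\cite{FN}. In Theorem~\ref{thm:main} a single direction has neither. If we give up self-duality, this can be arranged in all coordinate directions at once.

\begin{Theorem}\label{thm:all}
Suppose $\chr\F=q>0$. There is a weighting for which \eqref{eq:cube} holds for all $p\in[\epsilon,1-\epsilon]$ and for the boundary $\gamma$ of every $i$-dimensional lattice cube of side $L\ge C$.
\end{Theorem}

Let $q$ be prime. Potts lattice gauge theory in a box, with couplings $J_\sigma>0$ and free boundary conditions, gives an $\F_q$-valued $(i-1)$-cochain $\psi$ the weight $\exp\big(\beta\sum_\sigma J_\sigma \mathbf 1_{\psi(\partial\sigma)=0}\big)$. The Wilson loop variable is $W_\gamma=\exp\big(2\pi\sqrt{-1}\,\psi(\gamma)/q\big)$.

\begin{Corollary}\label{cor:gauge}
Let $0<\beta_0<\beta_1$. There are periodic couplings such that, for all $\beta\in[\beta_0,\beta_1]$, the infinite-volume limit of $\mathbb E(W_\gamma)$ obeys the bounds of Theorem~\ref{thm:main}. The same is true of Theorem~\ref{thm:all}.
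\end{Corollary}

For $q=i=2$ and $d=4$ this is an Ising gauge theory in which the potential between static charges at a large distance $\ell$ lies between $c\ell^{1/5}$ and $C\ell^{1/2}$. The charges are confined, but the string tension is zero.

Next, fix positive integers $\tau_1,\ldots,\tau_d$ and let $\Lambda=\prod_j[0,\tau_jL]$. Let $\partial'\Lambda$ be the union of the faces of $\Lambda$ orthogonal to one of the first $i$ axes. Say that $\Lambda$ is \emph{crossed} if a chain in $P\cap\Lambda$ represents a nonzero class in $H_i(\Lambda,\partial'\Lambda)\cong\F$. In the plane, Russo--Seymour--Welsh theory compares crossings of rectangles of different shapes in great generality~\cite{KT}. For periodic plaquette models no such comparison is possible, even if $p$ may be increased.

\begin{Theorem}\label{thm:rsw}
Let $\F$ be any field. Put $\kappa=\chr\F$ if this is positive, and $\kappa=2$ otherwise. There is a weighting, which is self-dual if $d=2i$, such that for all $p\in[\epsilon,1-\epsilon]$,
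\[\lim_{L\to\infty}\PP_p(\Lambda\text{ is crossed})=\begin{cases}1&\tau_1<\kappa\tau_d,\\0&\tau_1>\kappa\tau_d.\end{cases}\]
\end{Theorem}

Finally, a weighting of period $n$ defines a model on the torus $\R^d/(nN\Z)^d$. As in~\cite{DKS}, let $A$ and $S$ be the events that the map from $H_i(P)$ to the homology of the torus is nonzero and surjective, respectively. Define $\lambda(N)$ by $\PP_{\lambda(N)}(A)=1/2$. Let $v_q(N)$ be the exponent of $q$ in $N$.

\begin{Theorem}\label{thm:torus}
Suppose $\chr\F=q>0$. There are integers $0<k_0<k_1$ and a weighting such that
\[\begin{cases}\PP_{\epsilon}(S)\to1&\text{along }v_q(N)\equiv0\pmod{k_1},\\ \PP_{1-\epsilon}(A)\to0&\text{along }v_q(N)\equiv k_0\pmod{k_1}\end{cases}\]
as $N\to\infty$. In particular, for every $k\ge1$,
\[\liminf_{N\to\infty}\lambda(kN)\le\epsilon\qquad\text{and}\qquad\limsup_{N\to\infty}\lambda(kN)\ge1-\epsilon.\]
\end{Theorem}

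The last statement says that enlarging the unit cell does not restore convergence.

We do not settle the conjectures of~\cite{ACCFR,DKS} for the homogeneous lattice $\Z^d$. Our results show that a proof of them must use more than independence, periodicity, and self-duality.

\subsection{Review of periodic complexes}

Our events depend only on the characteristic of $\F$, so we assume that $\F$ is $\F_q$ or $\Q$. Fix a period $r$ and let $R=\F[x_1^{\pm1},\ldots,x_d^{\pm1}]$, where $x_j$ acts as translation by $r$ along the $j$-th axis.

A \emph{periodic complex} $\cE$ is a chain complex of finitely generated free $R$-modules with chosen bases. The translates of the basis elements are called \emph{generators}, and we regard them as placed periodically in $\R^d$. Write $|z|$ for the number of generators occurring in a chain $z$. An $R$-linear map has bounded range, and it increases $|z|$ by at most a constant factor. Chains are finite unless stated otherwise, and $H^j_c(\cE)$ is the cohomology of finitely supported cochains. The quotient of $\cE$ by $x_1^N-1,\ldots,x_d^N-1$ is denoted by $\cE^{(N)}$.

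The cubical chain complex $\cC$ of $\Z^d$ is periodic. When $r=1$ it is the exterior algebra over $R$ on the edges $e_1,\ldots,e_d$, with $\partial e_j=x_j-1$ and the Leibniz rule. In other words, it is the Koszul complex of $x_1-1,\ldots,x_d-1$.

We use Gr\"obner bases and two further facts from commutative algebra~\cite[Chapters 15, 17, 18]{Eis}. First, the Koszul complex of a regular sequence of length $k$ has homology only in degree $0$ and cohomology only in degree $k$. Second, if a finitely generated $R$-module $M$ has Krull dimension at most one, then $\mathrm{Ext}^j_R(M,R)=0$ for $j<d-1$.

\subsection{Probabilistic tools}

We need Harris's inequality~\cite{Har}, which states that increasing events are nonnegatively correlated under a product measure. We also need a standard count.

\begin{Lemma}\label{lem:count}
Let $B$ be a finite set of vertices in a graph with degrees at most $D$. There are at most $2^{|B|+(D+1)k}$ sets of $k$ vertices all of whose components meet $B$.
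\end{Lemma}

\begin{proof}
In site percolation with parameter $1/2$, each such set is the union of the open clusters meeting $B$ with probability at least $2^{-|B|-(D+1)k}$. These events are disjoint.
\end{proof}

\subsection{Definitions and notation}

The dual lattice is $\Z^d+(\frac12,\ldots,\frac12)$. Each cell $\sigma$ crosses one dual cell $\sigma^*$ of complementary dimension. We write $a\cdot b$ for the intersection number of a chain and a dual chain. The dual complex $P^*$ consists of the dual $(d-i-1)$-skeleton and the duals of the closed plaquettes, so it is disjoint from $P$.

For odd $n$, the lattice $\frac1n\Z^d$ subdivides $\Z^d$, and its dual subdivides the dual of $\Z^d$. For a chain $s$ of the finer lattice put $\bar s=\sum_\sigma(s\cdot\sigma^*)\sigma$, summing over cells of $\Z^d$. This defines a chain map that fixes the chains of $\Z^d$, and $|\bar s|\le|s|$. The screw motion
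\[\phi(t_1,\ldots,t_d)=\big(\tfrac12-t_1,\ t_2+\tfrac12,\ \ldots,\ t_{d-1}+\tfrac12,\ \tfrac12-t_d\big)\]
exchanges $\frac1n\Z^d$ with its dual for every odd $n$. Together with $\Z^d$ it generates a group that acts freely on $\R^d$ and contains $\Z^d$ with index two.

Call an $R$-subcomplex $\cK\subset\cC$ \emph{split} if $\cK$ and $\cL=\cC/\cK$ are both free. Let $\pi:\cC\to\cL$ be the quotient map. The dual chains having zero intersection with $\cK$ form a split subcomplex $\cK^\perp$ of the dual lattice. It is the cochain complex of $\cL$, and we give $\cK^\perp$ and $\cL$ dual bases. Since $2\le i\le d-2$, the long exact sequences give
\begin{equation}\label{eq:les}
H_{i-1}(\cK)\cong H_i(\cL)\cong H_c^{d-i}(\cK^\perp),\qquad H^i_c(\cK)\cong H_c^{i+1}(\cL).
\end{equation}

\begin{Definition}
A split subcomplex $\cK$ is \emph{stable} if the groups in \eqref{eq:les} vanish. The \emph{cost} of an $(i-1)$-cycle $\gamma\in\cC$ is
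\[\cost_{\cK}(\gamma)=\min\{|h|:h\in\cL_i,\ \partial h=\pi\gamma\}.\]
\end{Definition}

Up to a constant factor, the cost is the least $|u|$ over all $u\in\cC_i$ with $\gamma-\partial u\in\cK_{i-1}$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Proof sketch}

A generator of $\cK_i$ may be a sum of several plaquettes, none of which belongs to $\cK_i$ by itself. In Section~\ref{sec:top} we show that $\cK_i$ and $\cK^\perp_{d-i}$ can nevertheless be drawn disjointly in a finer lattice. This uses the fact that both have codimension at least two. We make the plaquettes in the first drawing strong, and those dual to the second drawing weak.

For $p\in[\epsilon,1-\epsilon]$, the model is then a small random perturbation of $\cK$. In Section~\ref{sec:stable} we prove that if $\cK$ is stable, the perturbation does not change the giant cycles, and $-\log\PP_p(V_\gamma)$ is comparable to $\cost_\cK(\gamma)$ up to a perimeter term. What remains is algebra. Sections~\ref{sec:ca}--\ref{sec:cross} use a complex built from a linear cellular automaton. Section~\ref{sec:torus} uses a complex whose homology on the torus detects powers of the Frobenius automorphism.

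Several ingredients come from quantum error correction. The use of Laurent polynomial modules, and of Gr\"obner bases to make exactness local, follows Haah~\cite{Haah}. The automaton complex is of the type behind Yoshida's fractal spin liquids~\cite{Yos} (see also~\cite{DW}). Correcting erasures one cluster at a time is standard~\cite{KP}. Freedman and Hastings~\cite{FH} realized chain complexes of codes geometrically, as manifolds of higher dimension. Our drawing is a homological form of the Whitney trick.

\subsection{Examples}

Take $d=4$, $i=2$, and $\F=\F_2$, and write $x=x_1$ and $y=x_4$. In the $(x,y)$-plane, tie each vertical edge to a nearby horizontal edge to form the composite edge $e'=e_4+xe_1$. Its boundary is $y+1+x+x^2$. Suppose that surfaces may use translates of $e'\wedge e_2$, $e'\wedge e_3$, and $e_2\wedge e_3$ for free, and must pay for every other plaquette.

Modulo $\partial e'$ we have
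\[1+x+x^2+x^3=1+xy.\]
So, up to composite edges and boundaries, a segment of four horizontal edges can be traded for two horizontal edges. Squaring is additive in characteristic two, so the trade works at every scale, and a segment of $4^k$ edges can be traded for $2^k$ scattered edges. Now sweep this configuration along the second axis. The result spans a $4^k\times T$ loop and pays for only $2^kT$ plaquettes, apart from a correction at the two ends.

\section{Topological Results}\label{sec:top}

We begin with the drawing.

\begin{Lemma}[Separation Lemma]\label{lem:sep}
Let $\cA$ be a family of $i$-chains of $\Z^d$ and let $\cB$ be a family of dual $(d-i)$-chains, each made up of finitely many $r\Z^d$-orbits. Suppose $a\cdot b=0$ for all $a\in\cA$ and $b\in\cB$. Then for some odd $n$ there are chains $\hat a$ of $\frac1n\Z^d$ and $\hat b$ of its dual, depending equivariantly on $a$ and $b$, such that
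\[\partial\hat a=\partial a,\qquad\partial\hat b=\partial b,\]
and no $\hat a$ meets any $\hat b$.

Suppose also that $d=2i$, $r=1$, $\cB=\phi\cA$, and no $a\in\cA$ meets a translate of $\phi a$. Then we can arrange that $\widehat{\phi a}=\phi\hat a$.
\end{Lemma}

\begin{proof}
Let $G$ be $r\Z^d$, or the group generated by $\Z^d$ and $\phi$ in the second case. It acts freely on $\R^d$. It also acts freely on the unordered pairs $\{a,b\}$ whose supports meet, since an element exchanging $a$ and $b$ would make $b$ a translate of $\phi a$. Every choice below is made once in each $G$-orbit and then transported by $G$.

First we separate the crossings. After clearing denominators, write each $a$ and each $b$ as a sum of oriented cells, with repetitions. Near the center of a plaquette $\sigma$, use coordinates $(t,t')\in\R^i\times\R^{d-i}$ in which $\sigma=\{t'=0\}$ and $\sigma^*=\{t=0\}$. Replace each occurrence of $\sigma$ by a graph $t'=\chi(t)v$, and each occurrence of $\sigma^*$ by a graph $t=\chi(t')v'$. Here $\chi$ is a bump function with small support that equals $1$ near the origin, and the vectors $v$ and $v'$ are very small and differ between occurrences.

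Call the resulting discs \emph{sheets}. Boundaries have not changed. A primal sheet and a dual sheet are disjoint unless they come from $\sigma$ and $\sigma^*$. In that case they cross transversally at the single point $(v',v)$, which lies on no other sheet. So each crossing point belongs to exactly one pair $\{a,b\}$.

Next we remove the crossings. For each pair $\{a,b\}$ that has any, choose a tree that joins all of its crossing points and otherwise misses every sheet. Sheets have codimension at least two and $d\ge4$. General position in $\R^d/G$ therefore allows us to do this with all the trees disjoint. Thicken the trees to disjoint closed balls.

The ball $\Omega$ of $\{a,b\}$ meets the sheets only in one properly embedded disc of $a$ and one of $b$ through each crossing point. Let $a_\Omega$ and $b_\Omega$ be the sums of these discs. Join the discs of $a_\Omega$ by tubes inside $\Omega$, respecting orientations, which is possible because $2\le i\le d-2$. This produces a connected, oriented, properly embedded $i$-manifold $F\subset\Omega$ with $\partial F=\partial a_\Omega$. As $\Omega$ is contractible and $d-i\ge2$, the Thom isomorphism gives
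\[H_{d-i-1}(\Omega\setminus F)\cong H_{d-i}(\Omega,\Omega\setminus F)\cong H_0(F)=\F.\]
The class of $\partial b_\Omega$ corresponds to the intersection number $F\cdot b_\Omega$. This number depends only on $\partial F$ and $\partial b_\Omega$, so it equals $a_\Omega\cdot b_\Omega=a\cdot b=0$. Hence $\partial b_\Omega$ bounds a chain in $\Omega\setminus F$. Replace $b_\Omega$ by that chain and $a_\Omega$ by $F$.

After doing this in every ball, each $\partial a$ is null-homologous in a compact set $Y_a$, and each $\partial b$ in a compact set $Y_b$. No $Y_a$ meets any $Y_b$. By periodicity, the two unions are a positive distance apart. Take $n$ large and odd. The cellular cycle $\partial a$ is null-homologous in the union of the cubes of $\frac1n\Z^d$ that meet $Y_a$, so it bounds a cellular chain $\hat a$ there. Define $\hat b$ likewise in the dual lattice. For large $n$ these chains are disjoint.
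\end{proof}

The next lemma moves a chain off a finite set of generators.

\begin{Lemma}[Repair Lemma]\label{lem:repair}
Let $\cE$ be a periodic complex with $H^j_c(\cE)=0$. There is a constant $C$ with the following property. Let $\Delta$ be a finite set of generators of $\cE_j$. Let $z$ be a possibly infinite $j$-chain whose boundary vanishes within distance $C(1+\diam\Delta)$ of $\Delta$. Then $z-\partial u$ vanishes on $\Delta$ for some $u\in\cE_{j+1}$, where each generator occurring in $u$ has boundary meeting $\Delta$.
\end{Lemma}

\begin{proof}
Generators whose boundary misses $\Delta$ can be dropped from $u$. By linear algebra in $\F^\Delta$, it then suffices to show that $\xi(z)=0$ for every cocycle $\xi$ supported on $\Delta$.

The cocycles with entries in $\F[x_1,\ldots,x_d]$ form a submodule of a free module over that ring. Fix a Gr\"obner basis $\xi_1,\ldots,\xi_k$ of this submodule, for a term order refining the degree. By hypothesis $\xi_l=\psi_l\circ\partial$ for some finitely supported cochains $\psi_l$.

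After a translation, $\xi$ has polynomial entries of degree $O(1+\diam\Delta)$. Division gives $\xi=\sum g_l\xi_l$, where the $g_l$ obey the same degree bound. Thus $\xi=\psi\circ\partial$, where $\psi=\sum g_l\psi_l$ is supported within distance $C(1+\diam\Delta)$ of $\Delta$. It follows that $\xi(z)=\psi(\partial z)=0$.
\end{proof}

Finally, a chain map into $\cC$ can be turned into the inclusion of a split subcomplex.

\begin{Lemma}\label{lem:embed}
Let $\cE$ be a periodic complex in degrees $0,\ldots,d-1$, and let $\iota:\cE\to\cC$ be an $R$-linear chain map. For large odd $n$ there is an $R$-linear map $\theta$, raising degree by one, from $\cE$ to the chains of $\frac1n\Z^d$ such that
\[\tilde\iota=\iota+\partial\theta+\theta\partial\]
is an isomorphism onto a split subcomplex. Moreover, $\overline{\tilde\iota(v)}=\iota(v)$ for all $v$.
\end{Lemma}

\begin{proof}
Send each generator $v$ of degree $j$ to a $(j+1)$-cell $\theta(v)$ of the finer lattice. Choose these cells periodically, pairwise disjoint, and disjoint from the $(d-1)$-skeleta of $\Z^d$ and of its dual. Then $\overline{\theta(v)}=0$, which gives the last claim.

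Fix a $j$-face of each $\theta(v)$. It occurs in $\tilde\iota(v)$ with coefficient $\pm1$, and in the image of no other generator. So the chains $\tilde\iota(v)$, together with the cells other than these faces, form a basis.
\end{proof}

\section{Stability}\label{sec:stable}

Fix a stable subcomplex $\cK$. Apply the Separation Lemma to the generators $a$ of $\cK_i$ and $b$ of $\cK^\perp_{d-i}$, and extend $z\mapsto\hat z$ linearly. Label a plaquette of $\frac1n\Z^d$ strong if it occurs in some $\hat a$, weak if its dual occurs in some $\hat b$, and ordinary otherwise. Rescaling by $n$ gives a periodic labelling of $\Z^d$. In the proofs we keep the original scale and let $P$ live on $\frac1n\Z^d$.

Call an independent plaquette percolation \emph{adapted} if the following hold.
\begin{itemize}
\item Each strong plaquette is closed with probability at most $\delta$.
\item Each weak plaquette is open with probability at most $\delta$.
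\item Every plaquette is open with probability at least some $p_0>0$.
\end{itemize}
Here $\delta$ is a small constant that depends only on $\cK$ and the drawing. Other constants may also depend on $p_0$. If we choose $m$ so that $(1-\epsilon)^m\le\delta$, then $\PP_p$ is adapted for all $p\in[\epsilon,1-\epsilon]$, with $p_0=\epsilon^m$. We call this the \emph{weighting of $\cK$}.

A generator $a$ is \emph{bad} if $\hat a\not\subset P$, and a generator $b$ is bad if $\hat b\not\subset P^*$. The drawn chains have bounded size, and each overlaps a bounded number of others. Hence any $k$ given generators are all bad with probability at most $\eta^k$, where $\eta\to0$ as $\delta\to0$.

Call two generators of the same complex adjacent if their distance is at most a constant $\rho$, chosen larger than twice the range of the boundary maps. A \emph{cluster} is a component of the set of bad generators. By Lemma~\ref{lem:count}, cluster sizes have an exponential tail when $\delta$ is small. The Repair Lemma applies to $\cK$ in degree $i$ and to $\cK^\perp$ in degree $d-i$. By the choice of $\rho$, repairing a chain on one cluster does not change it on any other.

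\begin{Proposition}\label{prop:wilson}
For an adapted percolation and every $(i-1)$-cycle $\gamma\in\cC$,
\[\exp\big(-C\cost_\cK(\gamma)-C|\gamma|\big)\le\PP(V_\gamma)\le\exp\big(C|\gamma|-c\cost_\cK(\gamma)\big).\]
\end{Proposition}

\begin{proof}
We start with the lower bound. Choose $u\in\cC_i$ with $|u|\le C\cost_\cK(\gamma)$ and $\gamma-\partial u\in\cK_{i-1}$. Since $H_{i-1}(\cK)=0$, we have $\gamma-\partial u=\partial z$ for some $z\in\cK_i$. As $\cK$ is split, $\partial z$ involves at most $C(|\gamma|+|u|)$ generators of $\cK$.

For each such generator $v$, let $U_v$ be the event that for no $k\ge1$ does a connected set of $k$ bad generators of $\cK_i$ come within distance $C_1k$ of $v$. We take $C_1$ so large that, on $\bigcap_vU_v$, the Repair Lemma applies to $z$ and every cluster. The event $U_v$ is increasing. By Lemma~\ref{lem:count}, its complement has probability at most $\sum_{k\ge1}Ck^d(C\eta)^k$, which is at most $1/2$ for small $\delta$.

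Suppose that all the $U_v$ occur and that $u$ is open. Repairing $z$ on the clusters that meet it gives a chain $z'$ with no bad generator and with $\partial z'=\partial z$. Then $u+\hat z'$ is a chain in $P$ with boundary $\gamma$. By Harris's inequality, this happens with probability at least $p_0^{C|u|}2^{-C(|\gamma|+|u|)}$.

For the upper bound, suppose $\gamma=\partial s$ for a chain $s$ in $P$. Identify the generators of $\cL_i$ with the generators $b$ of $\cK^\perp_{d-i}$. Let $h\in\cL_i$ have coefficient $s\cdot\hat b$ at $b$. Since $P$ and $P^*$ are disjoint, $h$ is supported on bad generators.

The coefficient of $\pi\bar s$ at $b$ is $s\cdot b$. The cycle $\hat b-b$ bounds a chain $D_b$ lying within bounded distance of $b$. So $s\cdot(\hat b-b)=\pm\gamma\cdot D_b$, which vanishes unless $b$ is near $\gamma$. Therefore
\[h=\pi\bar s+h_0\qquad\text{and}\qquad\partial h=\pi\gamma+\partial h_0,\]
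where $h_0$ is supported within bounded distance of $\gamma$.

Let $B$ be the set of generators of $\cL_i$ within a sufficiently large constant distance of $\gamma$, so that $|B|\le C|\gamma|$. The restriction of $h$ to a component of its support that misses $B$ is a cycle. Delete all such components to obtain $h'$. Then $\partial(h'-h_0)=\pi\gamma$, so $|h'|\ge\cost_\cK(\gamma)-|B|$. The support of $h'$ is a set of bad generators all of whose components meet $B$. Lemma~\ref{lem:count} now gives
\[\PP(V_\gamma)\le2^{|B|}\sum_{k\ge\cost_\cK(\gamma)-|B|}(C\eta)^k,\]
and the upper bound follows once $C\eta\le1/e$.
\end{proof}

\begin{Proposition}\label{prop:giant}
Consider an adapted percolation on the torus $\R^d/(rN\Z)^d$. With probability tending to one, $H_i(P)$ and $H_i(\cK^{(N)})$ have the same image in the homology of the torus.
\end{Proposition}

\begin{proof}
With probability tending to one, all clusters have $O(\log N)$ elements, and so they lift to $\R^d$. Let $z$ be an $i$-cycle of $\cK^{(N)}$. Apply the Repair Lemma to the periodic lift of $z$ and one lift of each cluster, and project back to the torus. This gives a homologous cycle $z'$ with no bad generator. The cycle $\hat z'$ lies in $P$, and it is homologous to $z'$ because each $\hat a-a$ is a boundary. So the image of $H_i(P)$ contains the image $I$ of $H_i(\cK^{(N)})$.

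In the same way, the image of $H_{d-i}(P^*)$ contains that of $H^i(\cL^{(N)})$. By the long exact sequence, the latter is the annihilator of $I$ under the intersection pairing. Cycles of $P$ and $P^*$ have intersection number zero, so the image of $H_i(P)$ is contained in $I$.
\end{proof}

\section{The Automaton}\label{sec:ca}

Let $r=1$, and write $x=x_1$ and $y=x_d$. Set
\[\Theta(x)=\begin{cases}1+x+\cdots+x^q&\chr\F=q>0,\\1-x+x^2&\chr\F=0.\end{cases}\]
This polynomial is monic of degree $\kappa$, and $\Theta(1)=1$. Define the polynomial $w=\sum_jw_jx^j$ by $\Theta-1=(x-1)w$, and put
\[e'=e_d-we_1,\qquad f=\partial e'=y-\Theta(x).\]
The relation $f=0$ describes a linear cellular automaton with $y$ as time. The \emph{automaton complex} $\cK$ is the exterior algebra over $R$ on $e',e_2,\ldots,e_{d-1}$.

\begin{Proposition}\label{prop:auto}
The automaton complex is stable, and $\cK^\perp=\phi\cK$. If $d=2i$, its weighting can be chosen self-dual.
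\end{Proposition}

\begin{proof}
We have $\cC=\cK\oplus(e_1\wedge\cK)$ as modules, so $\cK$ is split. It is the Koszul complex of the regular sequence $f,x_2-1,\ldots,x_{d-1}-1$, which has length $d-1>i$. So it is stable.

Now $\cK$ is the product of the full cubical complex of $\Z^{d-2}$ with the planar complex generated by the vertices and $e'$. It is therefore enough to prove $\cK^\perp=\phi\cK$ in the $(x,y)$-plane. There the annihilator is generated by the dual vertices and by
\[b=e_1^*+\sum_jw_j\,(x^{-j}e_d)^*,\]
where a dual edge is oriented by a counterclockwise quarter turn. The map $\phi$ acts on the plane by $t\mapsto(\frac12,\frac12)-t$. It sends $e_d$ to $-e_1^*$ and $x^je_1$ to $(x^{-j}e_d)^*$. Hence $\phi e'=-b$, as required.

Suppose $d=2i$. Each generator $a$ of $\cK_i$ lies in a hyperplane on which some coordinate is an integer. That coordinate is a half-integer on every translate of $\phi a$. So the second part of the Separation Lemma applies, and $\phi$ maps the strong plaquettes onto the duals of the weak ones. Since $\phi^2$ is a period, $\phi$ also maps the weak plaquettes onto the duals of the strong ones. The dual of a weak plaquette lies in $P^*$ at parameter $1-p$ with probability $1-(1-p)^m$, and the other labels match in the same way.
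\end{proof}

For the rest of this section, $\F=\F_q$. Let $\nu_\ell(x)=1+x+\cdots+x^{\ell-1}$, so that $\nu_\ell(x)e_1$ is a segment of length $\ell$. Let $R_f=\F[x^{\pm1},y^{\pm1}]/(f)$. The next two lemmas estimate the number of monomials needed to represent $\nu_\ell(x)$ in $R_f$.

\begin{Lemma}\label{lem:sparse}
Each of $\nu_\ell(x)$ and $w\,\nu_\ell(y)$ can be written as $g+fh$, where $g,h\in\F[x,y]$, $|g|\le C\ell^{1/2}$, and $|h|\le C\ell^2$.
\end{Lemma}

\begin{proof}
Since $q^2=1+(q-1)(q+1)$, grouping terms into blocks of length $q+1$ gives
\[\nu_{q^2}(x)\equiv g_0:=1+xy\sum_{j=0}^{q-2}x^{j(q+1)}\pmod f.\]
The polynomial $g_0$ has $q$ monomials, and so does $g_0^{q^j}=g_0(x^{q^j},y^{q^j})$. If $\ell=q^{2k}$ then
\[\nu_\ell(x)=\prod_{j<k}\nu_{q^2}(x)^{q^{2j}}\equiv\prod_{j<k}g_0^{q^{2j}}.\]
The right side has at most $q^k=\ell^{1/2}$ monomials and degree at most $C\ell$.

For the same $\ell$, we have $y^\ell-1=(y-1)^\ell\equiv w^\ell(x^\ell-1)$. Dividing by $x-1$ in the domain $\F[x,y]/(f)$ gives $w\,\nu_\ell(y)\equiv w(x^\ell)\,\nu_\ell(x)$. So $w\,\nu_\ell(y)$ has a representative obeying the same bounds, up to a constant factor.

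For general $\ell$, split $[0,\ell)$ into intervals of lengths $q^{2k}$, using fewer than $q^2$ of each length, and add the representatives. This gives $g$ with $|g|\le C\ell^{1/2}$ and degree at most $C\ell$. Then $h$ also has degree at most $C\ell$, so $|h|\le C\ell^2$.
\end{proof}

The lower bound comes from the fact that the automaton turns a single cell into a sparse fractal pattern (compare~\cite{Wil}), but keeps a long segment dense.

\begin{Lemma}\label{lem:dense}
There is an $\alpha=\alpha(q)>0$ such that every Laurent polynomial representing $\nu_\ell(x)$ in $R_f$ has at least $c\ell^\alpha$ monomials. When $q=2$ one can take $\alpha=1/5$.
\end{Lemma}

\begin{proof}
Choose $N=q^{2k}$ with $2\ell\le N<2q^2\ell$, and work in $\F[x]/(x^N-1)$. There $\Theta^N=\Theta(x^N)=1$, so $y\mapsto\Theta$ defines a homomorphism from $R_f$. Suppose that $\nu_\ell(x)$ is a combination of $M$ monomials in $R_f$. Multiplying by $\Theta^t$ and summing over a full period of $t$ gives
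\begin{equation}\label{eq:avg}
\sum_{t=0}^{N-1}|\Theta^t\nu_\ell|\le M\sum_{t=0}^{N-1}|\Theta^t|.
\end{equation}
If $t\le\ell/(2q)$, then $\Theta^t\nu_\ell$ has degree less than $N$, and its coefficient at $x^j$ is $\Theta(1)^t=1$ for $qt\le j<\ell$. So the left side of \eqref{eq:avg} is at least $\ell^2/(4q)$.

To bound the right side, suppose that $x^j$ occurs in $\Theta^t$, and write $t$ and $j$ in base $q$. If the digits of $t$ in positions $2l$ and $2l+1$ both vanish, then
\[\Theta^t=\Theta(x)^{t'}\,\Theta\big(x^{q^{2l+2}}\big)^{t''}\qquad\text{with }t'<q^{2l}.\]
The first factor has degree less than $q^{2l+1}$, so the digit of $j$ in position $2l+1$ vanishes. Thus, for each $l<k$, the four digits of $t$ and $j$ in these two positions avoid $q(q-1)$ of their $q^4$ possible values. Consequently
\[\sum_{t=0}^{N-1}|\Theta^t|\le(q^4-q^2+q)^k=N^{2-\alpha}\]
for some $\alpha>0$, and \eqref{eq:avg} gives $M\ge c\ell^\alpha$.

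When $q=2$, the powers $\Theta^0,\ldots,\Theta^3$ have $1,3,3,5$ monomials. Factoring $\Theta^t$ according to the base-$4$ digits of $t$ bounds the sum by $12^k$, and $2-\log_412>1/5$.
\end{proof}

\section{Wilson Loops}\label{sec:wilson}

In this section $\F=\F_q$. Let
\[B=\nu_T(x_2)\cdots\nu_T(x_i)\,e_J,\qquad\text{where }e_J=e_2\wedge\cdots\wedge e_i.\]
Then $\gamma(\ell,T)$ is the boundary of the box $\nu_\ell(x)\,e_1\wedge B$.

\begin{Proposition}\label{prop:cost}
For the automaton complex and $1\le\ell\le T$,
\[c\,\ell^\alpha T^{i-1}\le\cost_\cK\big(\gamma(\ell,T)\big)\le C\ell^{1/2}T^{i-1}+C\ell^2T^{i-2}.\]
Moreover, $\cost_\cK(\gamma(L,L))\le CL^{i-1/3}$. Both upper bounds also hold for the boxes $\nu_\ell(y)\,e_d\wedge B$.
\end{Proposition}

\begin{proof}
Write $\nu_\ell(x)=g+fh$ as in Lemma~\ref{lem:sparse}. We have
\[\partial(h\,e'\wedge e_1\wedge B)=fh\,e_1\wedge B-(x-1)h\,e'\wedge B+h\,e_d\wedge e_1\wedge\partial B,\]
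and the middle term lies in $\cK_i$. So, modulo $\cK_i$ and boundaries, the box equals
\[g\,e_1\wedge B-h\,e_d\wedge e_1\wedge\partial B.\]
This chain has at most $C\ell^{1/2}T^{i-1}+C\ell^2T^{i-2}$ plaquettes, which proves the upper bound. The box $\nu_\ell(y)\,e_d\wedge B$ equals $w\,\nu_\ell(y)\,e_1\wedge B$ modulo $\cK_i$, so the same argument applies to it.

Cost is subadditive. Cutting a cube of side $L$ into $O(L^{1/3})$ slabs of width at most $L^{2/3}$ gives the bound $CL^{i-1/3}$.

For the lower bound, regard $R'=R_f[x_2^{\pm1},\ldots,x_i^{\pm1}]$ as an $R$-module on which $x_{i+1},\ldots,x_{d-1}$ act trivially. Define an $R$-linear map $\Phi:\cC_i\to R'$ by
\[\Phi(e_1\wedge e_J)=1,\qquad\Phi(e_d\wedge e_J)=w,\]
and by $\Phi=0$ on plaquettes in all other directions. It vanishes on $\cK_i$. It also vanishes on boundaries. Indeed, it sends $\partial(e_1\wedge e_d\wedge e_J)$ to $(x-1)w-(y-1)=-f$, and it sends the boundary of every other cell to a multiple of some $x_j-1$ with $i<j<d$.

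Suppose that $\gamma(\ell,T)-\partial u\in\cK_{i-1}$. Since $H_{i-1}(\cK)=0$ and $H_i(\cC)=0$, the chain $u$ equals the box modulo $\cK_i$ and boundaries. Hence
\[\Phi(u)=\nu_\ell(x)\,\nu_T(x_2)\cdots\nu_T(x_i).\]
On the right, $T^{i-1}$ monomials in $x_2,\ldots,x_i$ have coefficient $\nu_\ell(x)$. Each plaquette of $u$ contributes to at most one such coefficient, and it contributes at most $q$ monomials in $x$ and $y$. Lemma~\ref{lem:dense} gives $q|u|\ge c\ell^\alpha T^{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the weighting of the automaton complex, chosen as in Proposition~\ref{prop:auto}. For $\ell\le T$ we have $|\gamma(\ell,T)|\le CT^{i-1}$, which is negligible compared with $\ell^\alpha T^{i-1}$ when $\ell$ is large. So Propositions~\ref{prop:wilson} and~\ref{prop:cost} prove the theorem for boxes of the coarse lattice.

The boundary of a box of the fine lattice differs from that of a nearby coarse box by the boundary of $O(T^{i-1})$ plaquettes. By Harris's inequality, the two probabilities differ by a factor $\exp(O(T^{i-1}))$, which is absorbed in the constants.
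\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For a set $I$ of $i$ coordinate directions, let $\gamma_I$ be the boundary of the cube $[0,L]^I$. As in the preceding proof, it suffices to find a stable subcomplex for which every $\gamma_I$ has cost between $cL^{i-1+\alpha}$ and $CL^{i-1/3}$. We do this in two steps.

For $2\le j\le i$, let $\cH^j$ be the exterior algebra over $R$ on the edges other than $e_j$. Like the automaton complex $\cK$, it is the Koszul complex of a regular sequence of length $d-1$. Apply Lemma~\ref{lem:embed} to the sum map
\[\cK\oplus\cH^2\oplus\cdots\oplus\cH^i\to\cC.\]
The resulting subcomplex $\cK'$ of a finer lattice is stable.

If the cycle $v=\gamma-\partial u$ lies in one of the summands, then $\gamma-\partial(u-\theta v)=\tilde\iota(v)$ and $|\theta v|\le C(|\gamma|+|u|)$. So, up to a constant factor and a perimeter term, the cost for $\cK'$ is at most the cost for any summand. There are three cases for $I$.
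\begin{itemize}
\item If $I$ omits some $j\in\{2,\ldots,i\}$, the cube lies in $\cH^j$.
\item If $I=\{2,\ldots,i,j\}$ with $i<j<d$, the cube lies in $\cK$.
\item If $I=\{2,\ldots,i,j\}$ with $j\in\{1,d\}$, Proposition~\ref{prop:cost} applies.
\end{itemize}
Hence $\cost_{\cK'}(\gamma_I)\le CL^{i-1/3}$ for every $I$. On the other hand, $\Phi$ vanishes on each $\cH^j_i$, so $s\mapsto\Phi(\bar s)$ vanishes on $\cK'_i$ and on boundaries. The lower bound of Proposition~\ref{prop:cost} therefore holds for $\cK'$ when $I=\{1,\ldots,i\}$.

For each permutation $g$ of the coordinates, let $\cL_g$ be the quotient complex of $g\cK'$. Apply Lemma~\ref{lem:embed} in the dual lattice to the sum map on $\bigoplus_g(g\cK')^\perp$, after discarding degree $d$. Let $\cK''$ be the annihilator of the resulting subcomplex. In positive degrees, the quotient complex of $\cK''$ is $\bigoplus_g\cL_g$. So $\cK''$ is stable, by \eqref{eq:les}. By the last claim of Lemma~\ref{lem:embed}, its quotient map sends $\gamma_I$ to the tuple of the images of $\gamma_I$ in the $\cL_g$. Therefore
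\[\cost_{\cK''}(\gamma_I)=\sum_g\cost_{g\cK'}(\gamma_I).\]
Every term is at most $CL^{i-1/3}$, and some term is at least $cL^{i-1+\alpha}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauge}]
We use the coupling with the plaquette random-cluster model~\cite{HS,DSa}. Let $p_\sigma=1-e^{-\beta J_\sigma}$. The weight of $\psi$ is proportional to
\[\prod_\sigma\big(1-p_\sigma+p_\sigma\mathbf 1_{\psi(\partial\sigma)=0}\big).\]
Expanding the product couples $\psi$ to a random complex $P$. Its law is the product measure with parameters $p_\sigma$, reweighted by the number of $(i-1)$-cocycles of $P$. Given $P$, the cochain $\psi$ is a uniformly random cocycle, so $\mathbb E(W_\gamma)=\PP(V_\gamma)$.

Opening a plaquette divides the number of cocycles by $1$ or $q$. Hence $P$ lies stochastically between the product measures with parameters $p_\sigma/(p_\sigma+q(1-p_\sigma))$ and $p_\sigma$. Take $J_\sigma$ large on strong plaquettes, small on weak ones, and equal to $1$ otherwise. Then both product measures are adapted for all $\beta\in[\beta_0,\beta_1]$. The preceding proofs apply to every adapted percolation. The event $V_\gamma$ is the increasing union of its versions in finite boxes, so the bounds pass to the limit.
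\end{proof}

\section{Crossings}\label{sec:cross}

Here $\F$ is arbitrary. The critical aspect ratio $\kappa$ is the speed at which the automaton spreads.

\begin{proof}[Proof of Theorem~\ref{thm:rsw}]
Use the weighting of the automaton complex, and measure lengths in the coarse lattice. For $H\ge1$, consider the planar chain
\[u_H=\sum_{t=0}^{H-1}y^{H-1-t}\Theta^t\,e',\qquad\partial u_H=y^H-\Theta^H.\]
It lies in $\cK$ and is supported in the rectangle $[0,\kappa H]\times[0,H]$.

Suppose first that $\tau_1<\kappa\tau_d$. Fix $\tau\in(\tau_1/\kappa,\tau_d)$ and let $H=\lfloor\tau L\rfloor$. Since $\Theta$ is monic, long division gives $g\in\F[x^{-1}]$, of degree at most $\kappa H$ in $x^{-1}$, with $g\Theta^H-x^{\kappa H}\in\F[x^{-1}]$. The boundary of $gu_H$ consists of $-x^{\kappa H}$ and of vertices with first coordinate at most $0$. So $gu_H$ lies in a horizontal strip of height $H$, and it projects with multiplicity $-1$ onto the interval $(0,\kappa H)$ of the first axis.

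Multiply $gu_H$ by a sufficiently large cube of side $O(L)$ in the directions $2,\ldots,i$, and center the product on $\Lambda$. We obtain $z\in\cK_i$ with the following properties, where $\Lambda'=\prod_{j\le i}[0,\tau_jL]$.
\begin{itemize}
\item The boundary $\partial z$ is at distance at least $cL$ from $\Lambda'\times\R^{d-i}$.
\item For $j>i$, the $j$-th coordinate on $z$ lies in $[cL,\tau_jL-cL]$.
\item The chain $z$ projects onto $\Lambda'$ with multiplicity $\pm1$.
\end{itemize}
With probability tending to one, all clusters meeting $z$ have diameter $O(\log L)$. Repair $z$ on those of them that come within a large constant distance of $\Lambda'\times\R^{d-i}$. The new chain $z'$ has the same boundary, and it lies within distance $O(\log L)$ of $z$. The part of $\hat z'$ in $\Lambda'\times\R^{d-i}$ is then an open chain in $\Lambda$ with boundary in $\partial'\Lambda$. Its multiplicity over $\Lambda'$ is determined by $\partial z$, so it is $\pm1$. Hence $\Lambda$ is crossed.

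Now suppose that $\tau_1>\kappa\tau_d$. Fix $\tau\in(\tau_d,\tau_1/\kappa)$ and let $H=\lfloor\tau L\rfloor$. The chain $u_H$ has width at most $\kappa H$, and it projects with multiplicity $1$ onto the interval $(0,H)$ of the last axis. Multiply it by a large cube in the directions $i+1,\ldots,d-1$, apply $\phi$, and center the result on $\Lambda$. This gives a chain in $\cK^\perp_{d-i}$ with the three properties above, but with the roles of the first $i$ and the last $d-i$ coordinates exchanged.

Repair this chain in the same way. With probability tending to one, we get a dual chain that has no boundary in $\Lambda$, avoids $\partial'\Lambda$, and lies in $P^*$ wherever it meets $\Lambda$. Intersection with it is a linear functional on $H_i(\Lambda,\partial'\Lambda)$. This functional takes the value $\pm1$ on $\Lambda'\times\{0\}^{d-i}$ and vanishes on open chains. Hence $\Lambda$ is not crossed.
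\end{proof}

\section{Nonconvergence}\label{sec:torus}

Let $\F=\F_q$. Choose $k_0$ with $q^{k_0}\ge d$, and put $k_1=dq^{k_0}$. Let $\mathbb K=\F(\zeta)$ be an extension of degree $k_1$. Set $\zeta_j=\zeta^{j-1}$ for $1\le j\le d$, and let $W$ be the $\F$-span of the $\zeta_j$. The $d^2$ products
\begin{equation}\label{eq:indep}
\zeta_j\,\zeta_l^{\,q^{k_0}},\qquad1\le j,l\le d,
\end{equation}
are powers of $\zeta$ with distinct exponents below $k_1$. So they are linearly independent over $\F$.

Let $\cO$ be the ring obtained from $\mathbb K[t]$ by inverting the elements $1+\zeta_jt$. Make it an $R$-module by letting $x_j$ act as $1+\zeta_jt$. It is a quotient of $\mathbb K\otimes_\F R$, so it is finitely generated, and it has dimension one. Define
\[M_0=\{g\in\cO:g(0)\in W\},\qquad M=M_0^{\oplus d}.\]
Let $\mu:M\to\F$ send $(g_1,\ldots,g_d)$ to the sum over $j$ of the coefficient of $\zeta_j$ in $g_j(0)$. This map is $R$-linear when every $x_j$ acts trivially on $\F$.

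Let $\cE$ be a resolution of $M$ by finitely generated free modules, truncated to degrees at most $i+1$. Since $\cC$ resolves $\F$, the map $\mu$ lifts to a chain map $\iota:\cE\to\cC$.

\begin{Proposition}\label{prop:frob}
The map $H_i(\cE^{(N)})\to H_i(\cC^{(N)})$ is surjective if $v_q(N)\equiv0\pmod{k_1}$. It is zero if $v_q(N)\equiv k_0\pmod{k_1}$.
\end{Proposition}

\begin{proof}
This is the map induced by $\mu$ on $\mathrm{Tor}_i^R\big(\,\cdot\,,R/(x_1^N-1,\ldots,x_d^N-1)\big)$. We can therefore compute it from the Koszul complex $M\otimes\bigwedge^\bullet\F^d$. The differential is $\sum_l(x_l^N-1)\partial_l$, where $\partial_l$ is contraction with the $l$-th coordinate. The target is $\bigwedge^i\F^d$, and the map applies $\mu$ to the coefficients of a cycle.

Write $N=q^vN'$ with $v=v_q(N)$. On $\cO$, the element $x_l^N-1$ acts as
\[\big(1+\zeta_l^{q^v}t^{q^v}\big)^{N'}-1=t^{q^v}\omega_l,\qquad\text{where }\omega_l(0)=N'\zeta_l^{q^v}.\]
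Since $\cO$ is a domain, $z$ is a cycle exactly when $\sum_l\omega_l\partial_lz=0$. Note that $N'\ne0$ in $\F$, and that $\zeta_l^{q^v}$ depends only on $v$ modulo $k_1$.

Suppose $v\equiv k_0$, and let $z$ be an $i$-cycle. Setting $t=0$ gives $\sum_l\zeta_l^{q^{k_0}}\partial_lz(0)=0$, where every coefficient of $z(0)$ lies in $W^{\oplus d}$. By the independence of the products \eqref{eq:indep}, $\partial_lz(0)=0$ for every $l$. Hence $z(0)=0$, and so $\mu(z)=0$.

Suppose $v\equiv0$. Then $\omega_l(0)=N'\zeta_l$, so $\omega_l\in M_0$. Given a basis element $e_I$ of $\bigwedge^i\F^d$, choose $j\notin I$, and place
\[z=\sum_l\omega_l\,\partial_l(e_j\wedge e_I)\]
in the $j$-th summand of $M$. This is a cycle because contractions anticommute, and $\mu(z)=N'e_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
We have $H_{i-1}(\cE)=0$ because $\cE$ is a resolution. Also $H_c^i(\cE)\cong\mathrm{Ext}^i_R(M,R)=0$, because $M$ has dimension one and $i<d-1$. So Lemma~\ref{lem:embed} turns $\cE$ into a stable subcomplex of a finer lattice, and we use its weighting.

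The maps $\tilde\iota$ and $\iota$ are $R$-linearly homotopic, so they induce the same map on the homology of every torus. The first claim now follows from Propositions~\ref{prop:giant} and~\ref{prop:frob}. For the second, note that $v_q(kN)$ takes every residue modulo $k_1$ infinitely often, and that $\PP_p(A)$ increases with $p$.
\end{proof}

\section{Future directions}

Our examples leave the homogeneous lattice untouched, and they raise some further questions.

\begin{itemize}
\item Which hypothesis restores sharpness? The lattice $\Z^d$ has reflection symmetries and is transitive on plaquettes, and our construction provides neither property. The Separation Lemma cannot be made equivariant under reflections by general position, because a tree that crosses a mirror meets its own image.

\item Do Theorems~\ref{thm:main} and~\ref{thm:torus} have analogues over $\Q$? Both proofs rely on the Frobenius map, whereas Theorem~\ref{thm:rsw} holds over every field.

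\item Which growth rates of $-\log\PP_p(V_\gamma)$ are possible? For the example with $d=4$ and $q=2$, we know only that it lies between the powers $6/5$ and $5/3$ of the side length.

\item Site percolation on a periodic triangulation of $\R^4$ is automatically self-dual. Can it have an intermediate phase of this kind?
\end{itemize}

\end{document}
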